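\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{palatino}

\DeclareMathOperator{\mad}{mad}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}

\begin{document}

\title{Graphs with $\Delta\geq 15$ and $\mad<3$, or with large $\Delta$ and
$\mad\le\frac{10}{3}-\eps$, are list $2$-distance $(\Delta+2)$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{$2$-distance coloring} gives different colors to any two vertices at
distance at most $2$. Bonamy, L\'ev\^eque and Pinlou proved that graphs with
maximum average degree less than $3$ and maximum degree $\Delta\ge17$ are list
$2$-distance $(\Delta+2)$-colorable. We improve each of the two hypotheses.
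First, for large $\Delta$, the bound $3$ can be raised to $\frac{10}{3}-\eps$,
and $\frac{10}{3}$ is best possible. More generally, for every $C\ge1$, maximum
average degree at most $4-\frac{2}{C+1}-\eps$ and large $\Delta$ guarantee that
lists of size $\Delta+C$ suffice. This is sharp for every $C$ and answers a
question of the same authors. Second, with the original bound $3$, it is enough
to assume $\Delta\ge15$. In particular, planar graphs of girth at least $6$
with $\Delta\ge15$ are list $2$-distance $(\Delta+2)$-colorable.
\end{abstract}

\section{Introduction}

Graphs are finite, and simple unless called multigraphs. The \emph{square}
$G^2$ of a graph $G$ is obtained by joining all pairs of vertices at distance
$2$, and a \emph{$2$-distance coloring} of $G$ is a proper coloring of $G^2$.
We write $\chi^2(G)$ and $\chi^2_\ell(G)$ for the chromatic number and the list
chromatic number of $G^2$. A closed neighborhood in $G$ is a clique in $G^2$, so
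both numbers are at least $\Delta(G)+1$, where $\Delta(G)$ is the maximum
degree. Since the work of Wegner~\cite{w77}, much effort has gone into finding
sparse classes in which they stay close to this bound;
see Cranston's survey~\cite{cr}.

For planar graphs of girth at least $6$, Borodin et al.~\cite{bgint} showed
that $\Delta+2$ colors may be needed, however large $\Delta$ is.
Dvo\v{r}\'ak et al.~\cite{dkns} proved that $\Delta+2$ colors are enough when
$\Delta\ge8821$. Borodin and Ivanova lowered this threshold to
$18$~\cite{bi18}, and obtained $24$ for list coloring~\cite{bi24}. The
\emph{maximum average degree} $\mad(G)$ is the largest value of
$2|E(H)|/|V(H)|$ over the nonempty subgraphs $H$ of $G$. By Euler's formula,
planar graphs of girth at least $6$ have $\mad<3$, so the next theorem contains
these three upper bounds.

\begin{theorem}[Bonamy, L\'ev\^eque and Pinlou~\cite{blp17}]\label{thm:blp}
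If $\mad(G)<3$ and $\Delta(G)\ge17$, then $\chi^2_\ell(G)\le\Delta(G)+2$.
\end{theorem}

Smaller degrees have since been reached in sparser classes. La and
Montassier~\cite{lm} proved that $\chi^2\le\Delta+2$ if $\mad<\frac{14}{5}$ and
$\Delta\ge10$, or if $\mad<\frac83$ and $\Delta\ge6$. For large degrees, Bonamy,
Cranston and Postle~\cite{bcp} proved that $\chi^2_\ell\le\Delta+2$ for planar
graphs of girth at least $5$. To our knowledge, neither of the constants $3$ and
$17$ in Theorem~\ref{thm:blp} had been improved.

A construction of Charpentier (see~\cite{blp3,bcp}) limits what can be hoped for.
For $p\ge C\ge1$, take vertices $u,x,v_1,\dots,v_p,w_1,\dots,w_C$, the edges
$ux$, $uv_i$ and $xw_j$, and a new path of length two between each $v_i$ and each
$w_j$. The resulting graph $G_{p,C}$ has $\Delta=p+1$ and
$\mad<4-\frac2{C+1}$. Its $\Delta+C+1$ named vertices form a clique in its square.

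\begin{question}[Bonamy, L\'ev\^eque and Pinlou~\cite{blp3}]\label{q}
Let $C\ge1$ and $\eps>0$. Does every graph with $\mad\le4-\frac{2}{C+1}-\eps$ and
sufficiently large maximum degree satisfy $\chi^2_\ell\le\Delta+C$?
\end{question}

The answer is positive for $C=1$~\cite{blp3}. For $C\ge3$, Yancey~\cite{y}
proved the statement with $\frac4{C+1}$ in place of $\frac2{C+1}$. For $C=2$,
Theorem~\ref{thm:blp} gives $3$ where the question asks for $\frac{10}3$. We
answer the question for all $C$.

\begin{theorem}\label{thm:large}
Let $C\ge1$ be an integer and let $0<\eps\le1$. Every graph $G$ with
$\mad(G)\le4-\frac2{C+1}-\eps$ and $\Delta(G)\ge4\lceil32/\eps\rceil^{9}$
satisfies $\chi^2_\ell(G)\le\Delta(G)+C$.
\end{theorem}

The graphs $G_{p,C}$ show that $\eps$ cannot be dropped, even for ordinary
coloring. In particular, $\frac{10}{3}$ is the exact threshold for $\Delta+2$
colors at large degrees. Our second result concerns small degrees and contains
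Theorem~\ref{thm:blp}.

\begin{theorem}\label{thm:15}
Every graph $G$ with $\mad(G)<3$ and $\Delta(G)\ge15$ satisfies
$\chi^2_\ell(G)\le\Delta(G)+2$.
\end{theorem}

\begin{corollary}
Every planar graph $G$ of girth at least $6$ with $\Delta(G)\ge15$ satisfies
$\chi^2_\ell(G)\le\Delta(G)+2$.
\end{corollary}

Sections~\ref{s:method} and~\ref{s:term} set up both proofs.
Theorem~\ref{thm:large} is proved in Sections~\ref{s:conf} and~\ref{s:dis1}, and
Theorem~\ref{thm:15} in Sections~\ref{s:struct} and~\ref{s:dis2}.

\section{Method}\label{s:method}

Both proofs use discharging, together with forbidden configurations of unbounded
size. We take a minimal obstruction inside the square, rather than a minimal graph.

Fix $C$ (with $C=2$ for Theorem~\ref{thm:15}) and suppose that $G$ is a
counterexample. Put $k=\Delta(G)$, and let $L$ be an assignment of lists of size
$k+C$ from which $G^2$ cannot be colored. Choose an inclusion-minimal set
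$S\subseteq V(G)$ such that $\Gamma=G^2[S]$ has no $L$-coloring. Then $\Gamma-W$
is $L$-colorable for every nonempty $W\subseteq S$, and so $\Gamma$ has minimum
degree at least $k+C$.

Delete from $G$ the edges with no end in $S$, and then the vertices outside $S$ of
degree at most $1$. This does not change $\Gamma$, and it increases neither the
maximum degree nor the maximum average degree. From now on $G$ denotes this
subgraph. We will show that its average degree is too large.

The separation into big and small vertices in the first proof is used
in~\cite{bcp,y}. In the second proof, the support and weak vertices, the common
pot and the use of a Brooks-type theorem are adapted from~\cite{blp17}. Both
proofs rely on the classical device of saving a color for a vertex by giving one
of its neighbors a color outside its list. We quote three results.

\begin{lemma}[Haxell~\cite{h}]\label{l:haxell}
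Let $d\ge1$. If the vertex set of a graph of maximum degree at most $d$ is
partitioned into classes of size at least $2d$, then some independent set
contains one vertex of each class.
\end{lemma}

\begin{lemma}[Borodin~\cite{b}; Erd\H{o}s, Rubin and Taylor~\cite{ert}]\label{l:gallai}
If a connected graph cannot be colored from lists of size at least the degrees of
its vertices, then each of its blocks is a clique or an odd cycle.
\end{lemma}

\begin{lemma}[Rado~\cite{r}, for graphic matroids]\label{l:rado}
Let $(E_i)_{i\in I}$ be a finite family of sets of edges of a multigraph. Suppose
that for every $I'\subseteq I$, the set $\bigcup_{i\in I'}E_i$ contains a forest
with $|I'|$ edges. Then there are distinct edges $e_i\in E_i$, $i\in I$, that
form a forest.
\end{lemma}

\section{Terminology}\label{s:term}

Neighbors and degrees refer to $G$ unless another graph is specified. An
\emph{$i$-vertex} is a vertex of degree $i$. Two vertices \emph{conflict} if they
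are adjacent in $\Gamma$, and each is then a \emph{conflict} of the other.

The vertices of $S$ are \emph{active}, and the others are \emph{passive}. Passive
vertices are never colored. Each has degree at least $2$ and only active
neighbors. For any vertex $x$, let $Q(x)=N[x]\cap S$, which is a clique of
$\Gamma$. The \emph{weight} of $x$ is $w(x)=|Q(x)|-1$. It is the number of active
neighbors of $x$ if $x$ is active, and it is $d(x)-1$ if $x$ is passive. In
particular $w(x)\le d(x)\le k$.

The conflicts of an active vertex $v$ form the union of the sets
$Q(x)\setminus\{v\}$ over $x\in N(v)$. Hence
\begin{equation}\label{e:w}
\sum_{x\in N(v)}w(x)\ \ge\ d_\Gamma(v)\ \ge\ k+C
\qquad\text{for every active vertex } v .
\end{equation}
Thus $G$ has minimum degree at least $2$ when $C=2$.

In each proof, certain active vertices $v$ will have a distinguished neighbor $u$,
called the \emph{home} of $v$. An \emph{outer conflict} of such a vertex $v$ is a
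conflict of $v$ that is not in $Q(u)$.

\section{Forbidden configurations for large degree}\label{s:conf}

We begin with a list version of Alon's theorem~\cite{a} that graphs of bounded
degree have bounded strong chromatic number. It takes over the role that list
edge-coloring of bipartite multigraphs~\cite{bkw} plays in~\cite{blp3}.

\begin{lemma}\label{l:strong}
Let $D\ge1$, and let $F$ be a graph whose vertex set is partitioned into cliques
of size at least $4D^4$. Suppose that every vertex has at most $D$ neighbors
outside its clique, and has a list at least as large as its clique. Then $F$ can
be colored from these lists.
\end{lemma}

\begin{proof}
Denote the lists by $L'$, and let $H$ be the spanning subgraph of $F$ formed by
the edges between different cliques. The graph $H^2$ has maximum degree at most
$D^2$, and each clique contains $D^2+D$ disjoint sets of size $2D^2$. By
Lemma~\ref{l:haxell}, we can select $D^2+D$ vertices in each clique so that all
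selected vertices are pairwise at distance at least $3$ in $H$. In each clique,
call $D$ of the selected vertices \emph{anchors} and the other $D^2$
\emph{spare}.

As long as the anchors are uncolored, any other vertex of a clique $K$ has at
most $(|K|-1-D)+D<|K|$ colored neighbors, and can be colored greedily. First
color in this way all the $H$-neighbors of the anchors. None of them is selected.

Next, treat the anchors one at a time. For an anchor $s$ in a clique $K$, fix a
set $A_s\subseteq L'(s)$ of $|K|-D$ colors that do not appear on the
$H$-neighbors of $s$. While fewer than $D$ colors outside $A_s$ appear on $K$,
take an uncolored spare vertex $t\in K$, and give it a color of
$L'(t)\setminus A_s$ that does not appear on $K$. Such a color exists because
$|L'(t)\setminus A_s|\ge D$. The coloring stays proper, since an $H$-neighbor of
$t$ is neither selected nor an $H$-neighbor of an anchor, and so is uncolored.
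Each anchor uses at most $D$ spare vertices, so there are enough of them.

Now color greedily all remaining vertices other than the anchors. Finally, color
the anchors. When $s\in K$ is reached, at least $D$ vertices of $K$ have colors
outside $A_s$. So at most $|K|-1-D$ colors of $A_s$ appear on $K$, and one is
left for $s$.
\end{proof}

In the rest of this section and in the next, $G$ comes from a counterexample to
Theorem~\ref{thm:large}. Put $M=\lceil32/\eps\rceil$ and $n_0=4M^8$, so that
$k\ge Mn_0$. A vertex is \emph{big} if its degree exceeds $M$, and \emph{small}
otherwise. Since $M^2<k$, inequality~\eqref{e:w} shows that every small active
vertex has a big neighbor. We call it \emph{attached} if it has exactly one, and
this neighbor is then its home. An attached vertex has at most $M^2$ outer
conflicts, so its home has degree at least $k-M^2\ge k/2$.

\begin{lemma}\label{l:config}
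There is no nonempty set $W$ of attached vertices such that
\begin{itemize}
\item every vertex of $W$ has at most $C-1$ outer conflicts outside $W$, and
\item the home of each vertex of $W$ is the home of at least $n_0$ vertices of $W$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $W$ exists, and color $\Gamma-W$. Partition $W$ into cliques of
$\Gamma$ according to the homes. Let $K$ be the clique with home $u$. A vertex of
$K$ has at most $k+1-|K|$ colored conflicts in $Q(u)$ and at most $C-1$ other
colored conflicts. So at least $|K|$ colors of its list are still available. Its
conflicts in $W\setminus K$ are outer conflicts, so there are at most $M^2$ of
them. Lemma~\ref{l:strong} with $D=M^2$ extends the coloring to $\Gamma$, a
contradiction.
\end{proof}

\begin{lemma}\label{l:order}
We can order $S$ linearly and declare some attached vertices \emph{exceptional}
so that no vertex is the home of more than $n_0$ exceptional vertices, and every
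attached vertex that is not exceptional has at least $C$ earlier outer conflicts.
\end{lemma}

\begin{proof}
Begin the order with the active vertices that are not attached. Let $W$ be the set
of vertices not yet placed, and suppose that it is nonempty. If some vertex of $W$
has at least $C$ outer conflicts outside $W$, place it next. Otherwise, by
Lemma~\ref{l:config}, some vertex $u$ is the home of between $1$ and $n_0-1$
vertices of $W$. Place all of these next and declare them exceptional. This
happens at most once for each $u$.
\end{proof}

\section{Discharging rules for large degree}\label{s:dis1}

Fix an order as in Lemma~\ref{l:order}. Put $\theta=\frac1{C+1}$, so that
$C\theta=1-\theta$. A \emph{cluster} is a component of the subgraph of $G$ induced
by the small active vertices. Give charge $1$ to every edge and to every
exceptional vertex, and apply the following rules.
\begin{itemize}
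\item Rule $D_1$. An edge with exactly one big end gives its charge to its small end.
\item Rule $D_2$. An edge with two small ends, one of which is passive, gives its
charge to that passive end.
\item Rule $D_3$. A small passive vertex whose neighbors are $v_1<\dots<v_d$ gives
$\theta\min\{i-1,C\}$ to each $v_i$.
\end{itemize}
The charge of a cluster is the total charge on its vertices and edges.

\begin{lemma}\label{l:charge}
Every small passive vertex ends with charge at least $2-\theta$. Every cluster
with $t$ vertices ends with charge at least $(2-\theta)t$.
\end{lemma}

\begin{proof}
A small passive vertex of degree $d\ge2$ receives $d$ and gives at most
$\theta+(d-2)C\theta$. It keeps at least $2-\theta+(d-2)\theta$.

Let $Z$ be a cluster with $t$ vertices. It has at least $t-1$ edges, and each of
its vertices receives at least $1$ by $D_1$. If some vertex of $Z$ is exceptional
or has two big neighbors, then $Z$ has charge at least $2t$.

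Otherwise all vertices of $Z$ are attached and none is exceptional. Let $v$ be the
earliest of them. It has at least $C$ earlier outer conflicts, each lying in
$Q(x)$ for some small neighbor $x$ of $v$. If $x$ is active, then $x\in Z$, and
the only vertex of $Q(x)$ that can precede $v$ is the home of $x$. Since $v$ has
at most $t-1$ neighbors in $Z$, this accounts for at most $t-1$ of these
conflicts. At least $C+1-t$ others are neighbors of small passive neighbors of
$v$. As $C+1-t\le C$, the vertex $v$ receives at least $\theta(C+1-t)=1-\theta t$
by $D_3$. So $Z$ has charge at least $(t-1)+t+(1-\theta t)=(2-\theta)t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $G$ have $n$ vertices and $m$ edges. Since $\mad(G)<4$, we have $m<2n$. So
fewer than $4n/M$ vertices are big. Homes have degree at least $k/2$, so there are
at most $8n/k$ of them, and at most $8nn_0/k\le8n/M$ vertices are exceptional. No
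charge is negative at the end, so Lemma~\ref{l:charge} gives
\[
m+\frac{8n}{M}\ >\ (2-\theta)\Big(n-\frac{4n}{M}\Big)\ \ge\ (2-\theta)n-\frac{8n}{M}.
\]
Therefore $2m/n>4-2\theta-32/M\ge4-\frac2{C+1}-\eps$, a contradiction.
\end{proof}

\section{Structure of support vertices}\label{s:struct}

From now on $G$ comes from a counterexample to Theorem~\ref{thm:15}, so $C=2$ and
$k\ge15$. A \emph{hub} is a vertex of weight $k-1$ or $k$. Let $h_{k-1}$ and
$h_k$ be the numbers of hubs of each weight.

An active vertex $v$ is a \emph{support} vertex if it has a neighbor $u$ of weight
$k$ and is of one of the following types.
\begin{itemize}
\item[($S_1$)] $d(v)=2$, and the other neighbor of $v$ has weight $2$.
\item[($S_2$)] $d(v)=3$, and the other two neighbors of $v$ are passive
$2$-vertices. We then call $v$ \emph{weak}.
\end{itemize}
The home of $v$ is $u$, the only hub adjacent to $v$. Equality holds throughout
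\eqref{e:w}, so the sets $Q(x)\setminus\{v\}$, $x\in N(v)$, are disjoint. Thus $v$
has exactly $k+2$ conflicts, exactly two of which are outer. If two support
vertices with different homes conflict, then each is an outer conflict of the
other. Inequality~\eqref{e:w} also gives two facts.
\begin{itemize}
\item[($F_1$)] If an active $2$-vertex has a neighbor of weight at most $2$, then
that weight is $2$ and the vertex is of type ($S_1$).
\item[($F_2$)] An active $3$-vertex adjacent to two passive $2$-vertices is weak.
\end{itemize}

Let $T$ be the set of support vertices, and $T_u$ the set of those with home $u$.
A hub $u$ is \emph{crowded} if $|T_u|\ge3$, and \emph{thin} if $|T_u|\in\{1,2\}$.

\begin{lemma}\label{l:block}
If $u$ is crowded, then $T_u$ is the vertex set of a block of $\Gamma[T]$.
\end{lemma}

\begin{proof}
Take a component of $\Gamma[T]$ and color the rest of $\Gamma$. Every vertex of
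the component has at least as many available colors as it has conflicts in the
component. By Lemma~\ref{l:gallai}, every block of $\Gamma[T]$ is therefore a
clique or an odd cycle. The block containing the clique $T_u$ contains a triangle,
so it is a clique. A vertex of this block outside $T_u$ would have three outer
conflicts.
\end{proof}

Choose a root in each component of $\Gamma[T]$. For a crowded hub $u$, the vertex
of the block $T_u$ nearest to the root is the \emph{gate} of $u$, and the other
vertices of $T_u$ are \emph{inner}. Delete from $\Gamma[T]$ the edges inside $T_u$
for every crowded $u$, and call the remaining components \emph{pieces}. If $u$ is
thin, then $T_u$ lies in a single piece. If a support vertex is an outer conflict
of another, then they lie in the same piece.

By Lemma~\ref{l:block}, every path in $\Gamma[T]$ from the root to a piece
containing an inner vertex $p$ passes through $p$. So $p$ is the unique vertex of
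its piece nearest to the root, and \emph{a piece contains at most one inner
vertex}. A piece is \emph{pendant} if it contains an inner vertex and no gate.

We select some support vertices as \emph{anchors}. First, select one gate in each
piece that contains a gate. Then, for each crowded hub $u$ whose gate was not
selected, select one inner vertex of $T_u$ lying in a pendant piece, if there is
one. Each piece and each set $T_u$ contains at most one anchor. A hub is
\emph{anchored} if it is the home of an anchor.

Consider a pendant piece with no anchor, and let $p$ be its inner vertex. By
construction, the home $u$ of $p$ is anchored.
\begin{itemize}
\item If the piece is $\{p\}$, we call $p$ \emph{free}.
\item Otherwise we call the piece an \emph{appendix} with \emph{base} $p$. The
homes of its other vertices are thin, and we call them \emph{satellites} of $u$.
\end{itemize}
Support vertices that are not free are \emph{paid}. No outer conflict of a free
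vertex is a support vertex. A \emph{group} consists of a hub that is not a
satellite, its \emph{leader}, together with all satellites of that hub. The groups
partition the hubs. A group whose leader is not anchored consists of the leader
alone, and this hub is the home of no free vertex.

\begin{lemma}\label{l:paid}
The number of paid vertices plus the number of groups is at most $3h_k+h_{k-1}$.
\end{lemma}

\begin{proof}
Assign each group to its leader, and each paid vertex that is not inner to its
home. Assign a paid inner vertex $p$ as follows. If its piece contains a gate,
assign $p$ to the home of the anchor of that piece. If $p$ is an anchor, assign it
to its own home. Otherwise $p$ is the base of an appendix, and we assign it to one
of the satellites arising from that appendix.

A crowded hub receives its group, its gate and at most one inner vertex. A thin
hub $u$ receives the at most two vertices of $T_u$, and either its group or, if it
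is a satellite, at most one base. Crowded and thin hubs have weight $k$. Every
other hub receives only its group.
\end{proof}

An active vertex $x$ is \emph{needy} if it is of one of the following types.
\begin{itemize}
\item[($N_1$)] $d(x)=4$, and $x$ is adjacent to three passive $2$-vertices whose
other neighbors are free weak vertices. These weak vertices are the
\emph{partners} of $x$.
\item[($N_2$)] $d(x)=3$, and $x$ is adjacent to a free $2$-vertex $y$ and to a
passive $2$-vertex whose other neighbor $z$ is a free weak vertex. The
\emph{partners} of $x$ are $y$ and $z$.
\end{itemize}
By~\eqref{e:w}, the remaining neighbor of $x$ is a hub, which is the home of $x$.
A needy vertex is neither a hub nor a support vertex. It is an outer conflict of
each of its partners. So its partners are distinct, and their homes differ from
its own. The outer conflicts of $x$ are its partners and, for type ($N_2$), the
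home of $y$. It follows that $x$ has at most $k+3$ conflicts, and that a support
vertex has $x$ as an outer conflict only if it is a partner of $x$.

\begin{lemma}\label{l:needy}
There are at most twice as many needy vertices as groups.
\end{lemma}

\begin{proof}
A needy vertex $x$ \emph{depends on} a group $g$ if $g$ contains the home of a
partner of $x$, or if $x$ is of type ($N_2$) and $g$ contains the home of $x$. For
a set $U$ of groups, let $X(U)$ be the set of needy vertices that depend only on
groups in $U$. Suppose that the lemma fails, and take an inclusion-minimal $U$
with $|X(U)|>2|U|$. Then $U$ is nonempty. By minimality, for every nonempty
$U'\subseteq U$, more than $2|U'|$ vertices of $X(U)$ depend on some group in $U'$.

\begin{claim}\label{c:select}
There are a linear order on $U$, distinct vertices $x_g\in X(U)$ and distinct weak
vertices $z_g$, for $g\in U$, such that $z_g$ is a partner of $x_g$ and
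\begin{itemize}
\item[(a)] if $g'\ne g$ and $z_{g'}$ is a partner of $x_g$, then $g$ precedes $g'$;
\item[(b)] the home of $z_g$ is in $g$, or $x_g$ is of type ($N_2$) and depends on $g$.
\end{itemize}
\end{claim}

\begin{proof}
Form a loopless multigraph $J$ with node set $X(U)\cup\{*\}$. Each weak partner
$z$ of a vertex of $X(U)$ is an edge of $J$. Its ends are its two outer conflicts,
with $*$ replacing one that is not in $X(U)$. A node of type ($N_2$) has degree
$1$ in $J$. For $g\in U$, let $E_g$ consist of the edges $z$ whose home is in $g$,
and the edges incident with a node of type ($N_2$) that depends on $g$.

Every node that depends on $g$ is incident with an edge of $E_g$. So for nonempty
$U'\subseteq U$, the edges of $\bigcup_{g\in U'}E_g$ cover more than $2|U'|$
nodes, and hence contain a forest with $|U'|$ edges. By Lemma~\ref{l:rado}, there
are distinct edges $z_g\in E_g$ that form a forest. Whenever the home of $z_g$ is
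not in $g$, mark one end of $z_g$ that is of type ($N_2$) and depends on $g$.

Marked nodes are leaves, and each edge has at most one marked end. So each tree of
the forest can be rooted at an unmarked node, which we take to be $*$ if $*$ is in
the tree. Let $x_g$ be the end of $z_g$ farther from the root. These nodes are
distinct and differ from $*$, and $x_g$ is the marked end of $z_g$ if there is
one. This gives~(b). Ordering $U$ by the distance from $x_g$ to its root gives~(a).
\end{proof}

Say that $g\in U$ is of the \emph{first kind} if the home of $z_g$ is in $g$, in
which case put $t_g=z_g$, or else if the home of the other partner of $x_g$ is in
$g$, in which case let $t_g$ be that partner. (In the latter case $x_g$ is of type
($N_2$), by~(b).) The home of $t_g$ is the leader of $g$. The other groups of $U$
are of the \emph{second kind}. For them, by~(b), $x_g$ is of type ($N_2$) and its
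home is in $g$.

A $2$-vertex is a partner of at most one needy vertex, and a vertex of type
($N_2$) has only one weak partner. Together with~(a), this yields:
\begin{equation}\label{e:part}
\text{if $g'\ne g$ and $t_{g'}$ is a partner of $x_g$, then $x_g$ is of type
($N_1$) and $g$ precedes $g'$.}
\end{equation}

Let $W$ consist of the vertices $x_g$ for $g\in U$, together with all free
vertices, anchors and vertices of appendices whose homes lie in groups of $U$. All
partners of each $x_g$ are in $W$. Color $\Gamma-W$. We extend this coloring to
$\Gamma$, which will be a contradiction. A support vertex can be colored greedily
if it has an uncolored conflict, and a needy vertex if it has two.

Let $s\in W$ be an anchor, with home $u$. Its outer conflicts are not needy, since
$s$ is not free. They are not free vertices, anchors or vertices of appendices
either, since those that are support vertices lie in the piece of $s$. So both are
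already colored. Fix a set $A_u\subseteq L(s)$ of $k$ colors that appear on
neither of them. Say that $u$ is \emph{saved} once some vertex of $Q(u)$ has a
color outside $A_u$. If $u$ is saved, then $s$ can be colored last, because the
other $k$ vertices of $Q(u)$ use at most $k-1$ colors of $A_u$.

\begin{claim}\label{c:save}
Let $u$ be an anchored hub in a group of $U$. Let $t$ be an uncolored support or
needy vertex with home $u$, other than the anchor. If at most one outer conflict
of $t$ is colored, then $t$ can be colored so that $u$ is saved afterwards.
\end{claim}

\begin{proof}
If $u$ is already saved, color $t$ greedily. Otherwise no color outside $A_u$
appears on $Q(u)$. The set $L(t)\setminus A_u$ has at least two colors, and we use
one that appears on no outer conflict of $t$.
\end{proof}

\emph{Step 1.} Treat the groups $g$ of the first kind in order. Color $t_g$ by
Claim~\ref{c:save}, which applies since its outer conflict $x_g$ is uncolored.
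Then color $x_g$ greedily. We check that $x_g$ has two uncolored conflicts.
By~\eqref{e:part}, its partners other than $t_g$ are uncolored, which settles type
($N_1$). For type ($N_2$) we need one more. The home $u'$ of $x_g$ lies in a group
$g'\in U$. If $u'$ is anchored or is a satellite, then $T_{u'}$ contains an anchor
or a vertex of an appendix, which is uncolored. Otherwise $g'=\{u'\}$ is of the
second kind, and $x_{g'}$ is an uncolored vertex of $Q(u')$ other than $x_g$.

\emph{Step 2.} Treat the groups $g$ of the second kind. By~\eqref{e:part}, both
partners of $x_g$ are uncolored, and they remain so during this step. Let $u$ be
the home of $x_g$.
\begin{itemize}
\item If $u$ is a leader that is not anchored, color $x_g$ greedily.
\item If $u$ is an anchored leader, color $x_g$ by Claim~\ref{c:save}.
\item If $u$ is a satellite, let $B$ be the appendix containing $T_u$. The graph
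$\Gamma[B\cup\{x_g\}]$ is connected. Color its vertices in order of nonincreasing
distance from $x_g$ in this graph. Each vertex of $B$ has an uncolored conflict
in $B\cup\{x_g\}$ when it is reached. For the base of $B$ this conflict is outer,
so we color the base by Claim~\ref{c:save}. The other vertices, including $x_g$,
are colored greedily.
\end{itemize}
After Steps 1 and 2, every anchored leader of a group in $U$ is saved.

\emph{Step 3.} Color each remaining appendix greedily, in order of nonincreasing
distance from its base within the appendix. The base itself conflicts with an
uncolored anchor. Then color the remaining free vertices, each of which also
conflicts with an uncolored anchor. Finally, color the anchors.
\end{proof}

\section{Discharging rules for $\Delta\ge15$}\label{s:dis2}

Give each vertex a charge equal to its degree. Each vertex $x$ applies the
following rules.
\begin{itemize}
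\item Rule $R_1$. If $d(x)\ge12$, then $x$ gives $\frac34$ to each neighbor.
\item Rule $R_2$. If $8\le d(x)\le11$, then $x$ gives $\frac58$ to each neighbor.
\item Rule $R_3$. If $3\le d(x)\le7$, then $x$ gives charge to a neighbor $a$ in
three cases.
\begin{itemize}
\item $R_{3.1}$. If $a$ is an active $2$-vertex that is not paid, then $x$ gives
$\frac14$ if $d(x)\le5$, and $\frac38$ otherwise.
\item $R_{3.2}$. If $a$ is a passive $3$-vertex, then $x$ gives $\frac18$.
\item $R_{3.3}$. If $a$ is a passive $2$-vertex with other neighbor $b$, then $x$
gives $\frac38$ if $x$ is a free weak vertex, $\frac58$ if $b$ is a free weak
vertex, and $\frac12$ if neither is.
\end{itemize}
\item Rule $R_g$. A hub of weight $k$ puts $\frac34$ into a common pot, and a hub
of weight $k-1$ puts in $\frac14$. A paid vertex takes $\frac14$ from the pot, and
a needy vertex takes $\frac18$.
\end{itemize}
In $R_{3.3}$, the vertices $x$ and $b$ cannot both be free weak vertices, since a
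free vertex has no support vertex as an outer conflict. By Lemmas~\ref{l:paid}
and~\ref{l:needy}, at most $\frac14(3h_k+h_{k-1})$ is taken from the pot, so its
final charge is nonnegative.

\begin{lemma}\label{l:final}
Every vertex ends with charge at least $3$.
\end{lemma}

\begin{proof}
Let $v$ be a vertex, of degree $d\ge2$. By~\eqref{e:w}, if $v$ is active, then the
weights of its neighbors sum to at least $17$. A vertex of weight at least $8$
gives at least $\frac58$ to each neighbor, and one of weight at least $12$ gives
$\frac34$.

\begin{enumerate}
\item \emph{$d\ge8$.} If $d\le11$, then $v$ keeps $\frac38d\ge3$. If $d\ge12$,
then $v$ keeps $\frac d4\ge3$ before $R_g$. A hub of weight $k$ has $d\ge15$, and
one of weight $k-1$ has $d\ge14$, so each can afford its contribution to the pot.

\item \emph{$v$ is passive and $d\le7$.}
\begin{enumerate}
\item $d=2$. By ($F_1$), both neighbors have degree at least $3$. So $v$ receives
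at least $\frac38+\frac58$ or at least $\frac12+\frac12$.
\item $d=3$. By ($F_1$), every $2$-vertex adjacent to $v$ is a support vertex. If
there are two or more, then they are outer conflicts of each other, so they are
paid and $v$ gives nothing. If there is exactly one, then $v$ gives at most
$\frac14$ and receives at least $\frac18$ from each of its other two neighbors.
If there is none, then $v$ gives nothing.
\item $4\le d\le7$. Only $R_{3.1}$ makes $v$ give charge. It keeps at least
$\frac34d\ge3$ if $d\le5$, and at least $\frac58d\ge3$ otherwise.
\end{enumerate}

\item \emph{$v$ is active and $d=2$.} Let $a,b$ be its neighbors, with
$w(a)\le w(b)$. If $w(b)\le11$, then $w(b)\ge9$ and $w(a)\ge6$. So $v$ is not a
support vertex, and it receives at least $\frac58+\frac38$. Otherwise $b$ gives
$\frac34$. If $v$ is paid, then the pot gives $\frac14$. If $v$ is not paid, then
$d(a)\ge3$, since otherwise ($F_1$) would make $v$ and $a$ support vertices that
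are outer conflicts of each other. So $a$ gives at least $\frac14$.

\item \emph{$v$ is active and $3\le d\le7$.} Call a neighbor a \emph{receiver} if
$v$ gives it charge, and let $r$ be the number of receivers. A receiver has weight
at most $2$, so $r\le d-1$. A passive $2$-vertex has weight $1$ and gets at most
$\frac58$. Any other receiver gets at most $\frac14$ if $d\le5$, and at most
$\frac38$ otherwise.
\begin{enumerate}
\item $d=3$ and $r\le1$. If $r=1$, then some neighbor has weight at least $8$. So
$v$ receives at least as much as it gives.
\item $d=3$ and $r=2$. The third neighbor has weight at least $13$ and gives
$\frac34$. Suppose that both receivers are passive $2$-vertices, so that $v$ is
weak by ($F_2$). If $v$ is free, it gives $\frac38+\frac38$. If $v$ is paid, then
its outer conflicts are not free, so it gives $\frac12+\frac12$ and takes
$\frac14$ from the pot.

In the remaining cases, $v$ gives more than $\frac34$ only if it gives $\frac58$
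by $R_{3.3}$ and $\frac14$ to a vertex $y$ by $R_{3.1}$. Then $w(v)\le2$, so $y$
is a support vertex by ($F_1$), and it is free. Thus $v$ is needy of type ($N_2$),
and it takes the missing $\frac18$ from the pot.
\item $d=4$. Let $j\le3$ be the number of passive $2$-vertices adjacent to $v$. If
$j=3$, then the fourth neighbor gives $\frac34$. The vertex $v$ gives at most
$\frac74$ unless it gives $\frac58$ three times. In that case it is needy of type
($N_1$) and takes the missing $\frac18$ from the pot.

Now let $j\le2$. If $j=2$ or $r=3$, then some neighbor has weight at least $8$,
and $v$ gives at most $\frac58+\frac58+\frac14<1+\frac58$. Otherwise $v$ gives at
most $\frac58+\frac14<1$.
\item $5\le d\le7$. If $r\le d-2$, then $v$ gives at most $\frac58(d-2)\le d-3$.
So let $r=d-1$. If $d=5$, then the last neighbor has weight at least $9$, and $v$
keeps at least $5-\frac{20}8+\frac58>3$. If $d=6$, then $v$ gives more than $3$
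only if all five receivers are passive $2$-vertices. The last neighbor then has
weight at least $12$, and $v$ keeps at least $6-\frac{25}8+\frac34>3$. If $d=7$,
then $v$ keeps at least $7-\frac{30}8>3$.\qedhere
\end{enumerate}
\end{enumerate}
\end{proof}

The total charge is $2|E(G)|$, and the pot ends with nonnegative charge. So
Lemma~\ref{l:final} gives $2|E(G)|\ge3|V(G)|$. This contradicts $\mad(G)<3$ and
proves Theorem~\ref{thm:15}.

\section{Conclusion}

Theorem~\ref{thm:large} determines, for every $C$, the threshold on the maximum
average degree below which $\Delta+C$ colors suffice at large degrees. Its proof
also applies to list \emph{injective} coloring, where only vertices with a common
neighbor need different colors, and gives the bound $\Delta+C-1$ under the same
hypotheses. Indeed, let $\Gamma$ record only these conflicts, and replace $Q(x)$
by $N(x)\cap S$. In Lemma~\ref{l:config}, both the size of the lists and the bound
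on $|Q(u)|$ drop by one, and the rest of Sections~\ref{s:conf} and~\ref{s:dis1} is
unaffected.

We have not determined the optimal degree thresholds. The graph $G_{p,2}$ has
maximum average degree $\frac{10p+6}{3p+4}$~\cite{bcp}. So for $C=2$, the
threshold in Theorem~\ref{thm:large} must be at least of order $1/\eps$, whereas
our proof gives order $\eps^{-9}$.

Bonamy, L\'ev\^eque and Pinlou~\cite{blp17} asked for the largest maximum degree
of a graph with $\mad<3$ that is not $2$-distance $(\Delta+2)$-colorable. The
graph $G_{5,2}$ has $\Delta=6$ and $\mad=\frac{56}{19}<3$, and it needs $9$
colors. By Theorem~\ref{thm:15}, the answer therefore lies between $6$ and $14$.
Its exact value remains open.

\end{document}
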